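\documentclass[aps,preprint,showkeys,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Modulated exponential distribution of steady state current fluctuations in a sheared fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a sheared fluid with a Nos\'e-Hoover thermostat and arbitrarily weak thermal noise, the steady state probability density of the instantaneous shear stress is derived from the equations of motion, up to a bounded factor on the whole real line. The result is a modulated exponential function without adjustable parameters. It holds for the Debye-H\"uckel plasma at any density, number of particles and nonzero shear rate. For this dynamics it proves the conjecture of Belousov and Cohen that the fluctuations are asymmetric at every nonzero shear rate, identifies a mechanism of the bias, and replaces their modulated Gaussian in the tails. An electric current is also asymmetric, but with the opposite bias. Connections with the Large Deviation theory and with the noise-free dynamics are established.
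\end{abstract}
\keywords{nonequilibrium; current; fluctuation; asymmetry; thermostat; large deviation}
\maketitle

\section{Introduction}

In this letter the distribution of the instantaneous shear stress in a nonequilibrium Steady State (SS) is derived from microscopic equations of motion. The problem was raised by Belousov and Cohen in Ref.~\cite{BC}. They simulated a sheared Debye-H\"uckel (DH) plasma with a Nos\'e-Hoover (NH) thermostat and found that the momentum flux $P_{xy}$ favors deviations towards larger magnitudes. They fitted this bias by a Modulated Gaussian (MG), the exponential of a quartic polynomial. They conjectured that the asymmetry is present at every shear rate $\gamma\ne0$, and left its dynamical origin open.

We study the same equations, supplemented by thermal noise of an arbitrarily small strength. For $N$ particles in a $D$-dimensional cell of side $L$, put $\Sigma=L^DP_{xy}/k_BT$. We prove in Sec.~\ref{sec:me} that the SS density $p(\Sigma)$ lies between two positive multiples of the Modulated Exponential (ME) function
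\begin{equation}\label{eq:me}
f(\Sigma)=(1+|\Sigma|)^{N/2-1}\exp\Big\{-|\Sigma|-\kappa\,\sgn(\Sigma)\sqrt{|\Sigma|}\Big\},
\qquad \kappa=\gamma\theta\sqrt{DN/2},
\end{equation}
where $\theta$ is the relaxation time of the thermostat. No expansion in the shear rate, density or coupling is involved. The interaction and the noise strength affect only the two multiples. The conjectured asymmetry is deduced in Sec.~\ref{sec:asym}. For smooth potentials, Sec.~\ref{sec:conn} shows that the modulation persists in a large-$N$ limit, and that at finite times it is present without any noise.

After Ref.~\cite{BC}, the skewness was reported for a laboratory dusty plasma in Ref.~\cite{exp}. It was then modeled by Langevin equations for the current, with a postulated non-Gaussian noise (Ref.~\cite{langevin}). The fluctuation relation of Ref.~\cite{ECM} and the skewness bounds of Ref.~\cite{bounds} concern time-integrated currents. Rigorous results on relaxation exist for the noisy NH thermostat in equilibrium (Ref.~\cite{Herzog}) and for sheared Langevin dynamics with bounded forces (Ref.~\cite{DG}). To our knowledge, the asymmetry of the instantaneous stress has not been derived before from the dynamics of an interacting fluid.

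\section{Dynamical model}\label{sec:model}

We take $N\ge2$, $D\ge2$, write $n=DN$, and use units in which the particle mass, $k_BT$ and $\theta$ equal one. The pair potential $\Phi(r)$ is continuous for $r>0$ and vanishes beyond a cutoff $r_c\le L/2$. Below the cutoff,
\[
\Phi(r)=g/r+\Phi_1(r),\qquad g\ge0,
\]
where $\Phi_1$ is Lipschitz and piecewise smooth. The shifted and truncated DH potential of Ref.~\cite{BC} is of this form.

The positions $\bm q_i$, peculiar momenta $\bm p_i$ and thermostat variable $\alpha$ obey
\begin{align}
\dot{\bm q}_i&=\bm p_i+\gamma q_{iy}\bm X+\nu\bm F_i+\sqrt{2\nu}\,\bm\xi_i,\nonumber\\
\dot{\bm p}_i&=\bm F_i-\gamma p_{iy}\bm X+Ee_i\bm X-\alpha\bm p_i-\nu\bm p_i+\sqrt{2\nu}\,\bm\xi_i',\label{eq:model}\\
\dot\alpha&=2K/n-1-\nu\alpha+\sqrt{2\nu/n}\,\xi_0 .\nonumber
\end{align}
Here $\bm X$ is the unit vector of the $x$-axis, $K$ is the kinetic energy, $\bm F_i=-\nabla_iU$ with $U=\sum_{i<j}\Phi(r_{ij})$, and the $\xi$'s are independent standard white noises. The field $E$ acts on charges $e_i=\pm1$, which do not enter the interaction. It is needed only for the electric current in Sec.~\ref{sec:asym}.

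For $\nu=E=0$ these are the thermostatted SLLOD equations (Ref.~\cite{EM}) used in Ref.~\cite{BC}. The terms with $\nu>0$ obey detailed balance with respect to the equilibrium density $e^{-\mathcal H}$, where
\[
\mathcal H=K+U+n\alpha^2/2 .
\]
Adding weak noise is a standard way to select a SS (Ref.~\cite{ER}).

We use Lees-Edwards boundaries with the offset $sL$, where $\dot s=\gamma$ modulo one. For $\gamma=0$ we fix $s=0$. The offset is part of the phase point, so that SS averages $\langle\cdot\rangle$ include an average over $s$, as time averages do. If $g>0$, coincident positions are excluded. The flux is $\Sigma=\Sigma_K+W$, with
\[
\Sigma_K=\sum_ip_{ix}p_{iy},\qquad W=-\sum_{i<j}\Phi'(r_{ij})\,x_{ij}y_{ij}/r_{ij},
\]
the electric current is $J=\sum_ie_ip_{ix}$, and the supplied power is $\Omega=-\gamma\Sigma+EJ$. Since $|xy|\le r^2/2$,
\begin{equation}\label{eq:virial}
|\Sigma_K|\le K,\qquad |W|\le U/2+C .
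\end{equation}
Throughout, $C$ and $c$ denote positive constants, which may depend on the parameters but not on the phase point.

Let $\nabla$ be the gradient in $(\bm q,\bm p,\sqrt n\,\alpha)$. The generator of Eq.~(\ref{eq:model}) is $\mathcal L=\mathcal X+\nu\mathcal S$, where $\mathcal X$ is the noise-free vector field and $\mathcal S=\nabla^2-\nabla\mathcal H\cdot\nabla$. The streaming part of $\mathcal X$ is $\mathcal A=\gamma\partial_s+\gamma\sum_iq_{iy}\partial/\partial q_{ix}$, and $\mathcal AU=-\gamma W$. One finds $\mathcal X\mathcal H=\Omega-n\alpha$ and $\operatorname{div}\mathcal X=-n\alpha$. Hence the Fokker-Planck operator satisfies
\begin{equation}\label{eq:M}
\mathcal L^*(he^{-\mathcal H})=e^{-\mathcal H}\mathcal Mh,\qquad \mathcal M=\Omega-\mathcal X+\nu\mathcal S .
\end{equation}

Close encounters are controlled by the following estimate, of a type familiar from Ref.~\cite{HM}.

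\begin{lemma}\label{lem:u}
There is a smooth function $u(s,\bm q)\ge1$, such that $U-u$ and its gradient are bounded, and
\[
cu^4-C\le|\nabla u|^2\le Cu^4,\qquad|\nabla^2u|\le Cu^3,\qquad|\mathcal Au|\le Cu .
\]
\end{lemma}

\begin{proof}
For $g=0$ take $u=1$. Otherwise let $r_0=\min(r_c,L/2N)$. Choose a smooth nonincreasing $\Phi_0$, equal to $g/r$ below $r_0/2$ and to zero above $r_0$, and put $u=1+\sum_{i<j}\Phi_0(r_{ij})$. Then $u$ is comparable to $1/r$, where $r$ is the smallest pair distance. This gives the upper bounds.

For the lower bound assume $r<r_0/2$, and link all pairs closer than $r_0$. A linked cluster is too short to wind around the cell, so it can be placed in $\mathbb R^D$. Cut the cluster of the closest pair by the hyperplane which bisects this pair. All $\Phi_0$-forces across the cut are repulsive, so their normal components have the same sign, and one of them equals $g/r^2$. Summing the forces on one side gives $\sqrt N|\nabla u|\ge g/r^2$.
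\end{proof}

Now let $V=K+u+\frac n2(\alpha-|\gamma|/2)^2$ and $G=K+\alpha^2+u^4$. The terms of $\mathcal XV$ quadratic in the momenta add up to $-\gamma\Sigma_K-|\gamma|K\le0$, and the remaining ones are $O(\sqrt K+u+|\alpha|)$. Also $\mathcal SV\le C-cG$ by Lemma~\ref{lem:u}. Therefore, for $\nu>0$,
\begin{equation}\label{eq:lyap}
\mathcal LV\le C-cG,\qquad|\mathcal LV|+|\nabla V|^2\le CG .
\end{equation}

We use two standard facts on diffusions with a constant nondegenerate noise and a locally bounded, time-periodic drift (Ref.~\cite{standard}). First, if Eq.~(\ref{eq:lyap}) holds and $V,G$ have compact sublevel sets, then there is no explosion, a SS exists, and every SS has $\langle G\rangle<\infty$. Second, every SS has a continuous density $\rho$, whose gradient is locally square integrable, and which is positive by the Harnack inequality. Positivity makes the SS unique, because distinct ergodic measures are mutually singular. From now on we write $\rho=he^{-\mathcal H}$, so that $\mathcal Mh=0$.

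\section{Modulated exponential distribution}\label{sec:me}

In this section we derive our main result, which includes a bound on the full phase space density.

\begin{theorem}\label{thm:main}
For every $\nu>0$ and $\gamma\ne0$,
\begin{equation}\label{eq:h}
\big|\ln h+\kappa\,\Sigma_K/\sqrt K\big|\le C(1+|\alpha|)
\end{equation}
everywhere in the phase space, and
\begin{equation}\label{eq:p}
cf(\Sigma)\le p(\Sigma)\le Cf(\Sigma)\quad\text{for all }\Sigma\in\mathbb R .
\end{equation}
\end{theorem}

It is convenient to use the variables
\begin{gather*}
\bm v=\bm p/\sqrt n,\qquad k=|\bm v|^2=2K/n,\qquad\sigma=2\Sigma_K/n,\\
w=\sqrt{1+k},\qquad b=\sqrt{1+\alpha^2},\qquad a=\sqrt{1+k+\alpha^2}.
\end{gather*}

The following picture motivates the proof, but is not assumed in it. At high energies the dominant part of $\mathcal X$ is
\[
\mathcal B=-\alpha\,\bm v\cdot\partial_{\bm v}+k\,\partial_\alpha ,
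\]
the large-amplitude limit of the thermostat oscillations studied in Ref.~\cite{Toda}. It conserves $a$ and $\sigma/k$. A large flux thus appears at the peak $\alpha\approx0$ of a burst, which starts from a cold fluid with $\alpha\approx-a$. Up to the peak, $\int K\,dt\approx na/2\approx\sqrt{nK/2}$. During this time the shear performs the work $-\kappa\Sigma_K/\sqrt K$. It assists the bursts of one sign and opposes those of the other.

\medskip\noindent\textit{Step 1: a comparison principle.}

\begin{lemma}\label{lem:comp}
Let $\varphi$ be continuous on the closure of an open set $\mathcal D$ and negative on its boundary. Suppose that in $\mathcal D$ the gradient of $\varphi$ is locally square integrable, $\mathcal L^*\varphi$ is a locally bounded positive function, and $\int_{\mathcal D}\varphi_+G<\infty$, where $\varphi_+=\max(\varphi,0)$. Then $\varphi\le0$ in $\mathcal D$.
\end{lemma}

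\begin{proof}
Let $\chi_j=\chi(V/j)$, where $\chi$ decreases smoothly from one on $[0,1]$ to zero on $[2,\infty)$. By Eq.~(\ref{eq:lyap}), $|\mathcal L\chi_j|\le CG/j$. We use Kato's inequality $\mathcal L^*\varphi_+\ge1_{\varphi>0}\mathcal L^*\varphi$ (Ref.~\cite{Kato}), which follows by testing with $\chi_j\min(\varphi_+/\delta,1)$ and letting $\delta\to0$. As $\varphi_+$ vanishes near the boundary,
\[
\int_{\varphi>0}\chi_j\,\mathcal L^*\varphi\le\int_{\mathcal D}\varphi_+\,\mathcal L\chi_j\longrightarrow0\qquad(j\to\infty).
\]
Hence the open set $\{\varphi>0\}$ has zero volume and is empty.
\end{proof}

By Eq.~(\ref{eq:M}), an upper bound $h<H$ therefore extends from the boundary into $\mathcal D$ if $\mathcal MH<0$ there. A lower bound extends if $\mathcal MH>0$ and $\int_{\mathcal D}H_+Ge^{-\mathcal H}<\infty$. The last condition holds whenever $H\le Ce^{Ca}$, as it will below. For $H=e^\psi$ the relevant sign is that of
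\[
\mathcal R[\psi]=e^{-\psi}\mathcal Me^\psi=\Omega-\mathcal X\psi+\nu\mathcal S\psi+\nu|\nabla\psi|^2 .
\]

\medskip\noindent\textit{Step 2: the bursts.}
This step is valid also for $\gamma=0$. Let $\partial$ be the gradient in $(\bm v,\alpha)$, and let $\Psi(\bm v,\alpha)$ have a bounded gradient and a bounded Hessian. With $\mathcal B_\nu=\mathcal B+\nu\alpha\partial_\alpha$,
\begin{equation}\label{eq:res}
\tfrac2n\mathcal R[\tfrac n2\Psi]=-\gamma\sigma-\mathcal B_\nu\Psi+O(u^2+w).
\end{equation}
Indeed, the remainder is exactly
\[
\tfrac2n(EJ-\gamma W)-\sum_i\Big[\frac{\bm F_i+Ee_i\bm X}{\sqrt n}-\gamma v_{iy}\bm X+\nu\bm v_i\Big]\cdot\partial_{\bm v_i}\Psi+\partial_\alpha\Psi+\tfrac\nu n\operatorname{tr}\partial^2\Psi+\tfrac\nu2|\partial\Psi|^2 .
\]

The leading parts of our bounds are
\[
\Psi_\pm=-\frac{\gamma\sigma}{a+b}\pm|\gamma|(\alpha+b).
\]
Their gradients and Hessians are bounded. Since $\sigma/(a+b)=(\sigma/k)(a-b)$ and $\mathcal Bb=k\alpha/b$,
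\begin{equation}\label{eq:key}
-\gamma\sigma-\mathcal B\Psi_\pm=-(1+\alpha/b)\,(\gamma\sigma\pm|\gamma|k).
\end{equation}
The right side has a definite sign, because $|\sigma|\le k$. Furthermore, $|\alpha\partial_\alpha[\sigma/(a+b)]|\le2w$ and $\alpha\partial_\alpha(\alpha+b)\ge\alpha_+-1$. Thus
\begin{equation}\label{eq:lead}
\pm(-\gamma\sigma-\mathcal B_\nu\Psi_\pm)\le\nu|\gamma|(3w-\alpha_+).
\end{equation}

Three corrections absorb the remainders. Put $\vartheta=\arctan(\alpha/w)$ and $\Theta=\vartheta+\iota\nu^{-1}\ln a$, where $\iota$ is either $0$ or $1$. From $\mathcal Bw=-\alpha k/w$ and Lemma~\ref{lem:u} we get
\begin{align}
\mathcal B_\nu\frac{\alpha}{aw}&=\frac{ak}{w^3}+\frac{\nu\alpha w}{a^3}\ge\frac{ak}{w^3}-\nu,\label{eq:c1}\\
\mathcal B_\nu\Theta&=\frac kw+\frac{\nu\alpha w}{a^2}+\iota\Big(1-\frac{w^2}{a^2}\Big)\ge\frac w2-(1-\iota)\quad\text{if }a\ge2+2\nu,\label{eq:c2}\\
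\mathcal S(-1/u)&\le C-cu^2,\qquad|\nabla(1/u)|\le C,\qquad|\mathcal X(1/u)|\le Cw.\label{eq:c3}
\end{align}
With $\eta=1-\chi(a/R)$, define
\begin{equation}\label{eq:psi}
\psi_\pm=\frac n2\Big[\Psi_\pm\pm\frac{\alpha}{aw}\pm A_2\,\eta\,\Theta\Big]\mp\frac{A_1}u .
\end{equation}

The gradient and Hessian of $\Theta$ are $O(1/a)$, so those of $\eta\Theta$ are $O(R^{-1}\ln R)$. Given $A_2$, we take $R\ge2+2\nu$ so large that the gradient and Hessian of $A_2\eta\Theta$ are at most one. The constant in Eq.~(\ref{eq:res}), applied to the bracket of Eq.~(\ref{eq:psi}), is then independent of $A_1$ and $A_2$. By Eq.~(\ref{eq:c3}), the last term of $\psi_\pm$ adds at most $-cA_1u^2+C(A_1+A_1^2)w$ to $\pm\mathcal R$. We first choose $A_1$ to dominate all terms of order $u^2$. Then, using Eq.~(\ref{eq:c2}), we choose $A_2$ to dominate all terms of order $w$ where $a\ge2R$. Together with Eqs.~(\ref{eq:lead}, \ref{eq:c1}), this gives
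\begin{equation}\label{eq:barrier}
\pm\tfrac2n\mathcal R[\psi_\pm]\le-u^2-w-\frac{ak}{w^3}-\nu|\gamma|\alpha_++C\,\big(1-\iota+1_{a\le2R}\big).
\end{equation}

For $\iota=1$ the right side is negative outside the compact set $\mathcal K=\{a\le2R,\ u^2\le C\}$, on which $\ln h$ is bounded. Lemma~\ref{lem:comp} yields a constant $M$ such that
\begin{equation}\label{eq:sandwich}
\psi_--M\le\ln h\le\psi_++M
\end{equation}
everywhere. Also $|\sigma/(a+b)-\sigma/\sqrt k|\le|a-b-\sqrt k|\le b$, and so
\begin{equation}\label{eq:size}
\big|\psi_\pm+\kappa\Sigma_K/\sqrt K\big|\le Cn\,(1+|\alpha|+\iota\ln w).
\end{equation}

To prove Eq.~(\ref{eq:h}), we need Eq.~(\ref{eq:sandwich}) with $\iota=0$. For $\iota=0$ and $\gamma\ne0$, the right side of Eq.~(\ref{eq:barrier}) is negative outside a set of the form
\[
\mathcal T=\{u\le C,\ \alpha\le C,\ ak\le C\},
\]
on which $\psi_\pm$ are bounded. By Lemma~\ref{lem:comp}, it suffices to show that $\ln h$ is bounded on $\mathcal T$.

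\medskip\noindent\textit{Step 3: the cold stage.}
The set $\mathcal T$ is unbounded only in the direction $\beta=-\alpha\to\infty$.\footnote{This region is also the delicate one in the equilibrium analysis of Ref.~\cite{Herzog}.} There the momenta are small, and we compare the system with the motion of the positions alone, generated by $\mathcal A+\nu\mathcal S$.

The arguments of Sec.~\ref{sec:model} and Step 1 apply to this motion, with $V=u$ and $G=u^4$. Its SS density $h_0(s,\bm q)e^{-U}$ solves $(-\gamma W-\mathcal A+\nu\mathcal S)h_0=0$, and
\begin{equation}\label{eq:h0}
c\le h_0\le C,\qquad|\nabla h_0|\le Cu^2 .
\end{equation}
The first bound follows by comparison with multiples of $e^{\mp1/u}$, which have the required signs for large $u$ by Eq.~(\ref{eq:c3}). For the second, rescale a parabolic cylinder of radius $cu^{-2}$ to unit size. Since $1/u$ is Lipschitz, the rescaled equation has uniformly bounded coefficients. The interior estimate of Ref.~\cite{Lieberman} then bounds the gradient at the center by a constant times $\sup h_0$.

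Consider the domain
\[
\mathcal D=\{\beta>\beta_0,\ u<\beta^{1/10},\ \beta k<\beta^{1/10}\},
\]
in which $\sqrt k\,u^2<\beta^{-1/4}$. On functions of $\beta$, the operator $-\mathcal X+\nu\mathcal S$ acts as $(k-1-\nu\beta)\partial_\beta+(\nu/n)\partial_\beta^2$. Hence, in $\mathcal D$,
\begin{align*}
\mathcal Mh_0&=-\bm p\cdot\nabla_{\bm q}h_0+(EJ-\gamma\Sigma_K)h_0=O(\beta^{-1/4}),\\
\mathcal M(\beta^{-1/5}h_0)&=\tfrac\nu5\beta^{-1/5}h_0+O(\beta^{-1/4}).
\end{align*}

To control the boundary of $\mathcal D$, put $c_0=n/(4\nu)$ and
\[
Y=\beta^{-2}\big(e^{u/2}+e^{c_0\beta k}\big).
\]
For the first term, Lemma~\ref{lem:u} gives
\[
\mathcal R[u/2-2\ln\beta]\le Cu^3-\tfrac\nu4|\nabla u|^2\le C-cu^4 .
\]
For the second, $\mathcal Xk=2\beta k+O(1)$ in $\mathcal D$, and therefore
\[
\mathcal R[c_0\beta k-2\ln\beta]\le\big(-2c_0+4\nu c_0^2/n\big)\beta^2k+C\beta=\beta\,(C-c_0\beta k).
\]
Each right side is positive only where the corresponding exponential is bounded. Thus $\mathcal MY\le C/\beta$. For a large $\beta_0$, the functions
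\[
H_\pm=(1\mp\beta^{-1/5})\,h_0\pm Y
\]
consequently satisfy $\pm\mathcal MH_\pm\le C\beta^{-1/4}-c\beta^{-1/5}<0$ in $\mathcal D$.

On the part of the boundary where $u$ or $\beta k$ equals $\beta^{1/10}$, we have $Y\ge\beta^{-2}\exp(c\beta^{1/10})$. So $H_-<0$ there, if $\beta_0$ is large. Also $h<CH_+$ there, because Eq.~(\ref{eq:sandwich}) with $\iota=1$ gives $h\le C\beta^C$. The rest of the boundary, $\beta=\beta_0$, is compact. Lemma~\ref{lem:comp} now gives $cH_-\le h\le CH_+$ in $\mathcal D$.

For large $\beta$ the set $\mathcal T$ lies inside $\mathcal D$, and $Y=O(\beta^{-2})$ on it. By Eq.~(\ref{eq:h0}), $\ln h$ is bounded on $\mathcal T$. This proves Eq.~(\ref{eq:h}).

\medskip\noindent\textit{Step 4: the density of the flux.}
Let $K_\pm=\frac14\sum_i(p_{ix}\pm p_{iy})^2$ and $\mu=\min(K_+,K_-)$, and let $\bm p_\perp$ collect the momentum components normal to the $xy$-plane. Then $\Sigma_K=K_+-K_-$ and $K=|\Sigma_K|+K'$, where $K'=2\mu+|\bm p_\perp|^2/2$. After the angular integrations, the momentum volume element is
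\begin{equation}\label{eq:vol}
\frac{(2\pi)^N}{\Gamma(N/2)^2}\,\big[\mu(|\Sigma_K|+\mu)\big]^{N/2-1}\,d\Sigma_K\,d\mu\,d\bm p_\perp .
\end{equation}
Since $|\Sigma_K/\sqrt K-\sgn(\Sigma_K)\sqrt{|\Sigma_K|}|\le\sqrt{K'}$, Eq.~(\ref{eq:h}) reads
\[
\ln\rho=-U-|\Sigma_K|-\kappa\sgn(\Sigma_K)\sqrt{|\Sigma_K|}-K'-\frac{n\alpha^2}2+O\big(1+|\alpha|+\sqrt{K'}\big).
\]
We integrate over $\alpha$, $\mu$ and $\bm p_\perp$. For the upper bound we use $|\Sigma_K|+\mu\le(1+|\Sigma_K|)(1+\mu)$, and for the lower bound we keep only $1\le\mu\le2$. The joint density of $(s,\bm q,\Sigma_K)$ thus lies between two multiples of $e^{-U}f(\Sigma_K)$. Hence $p(\Sigma)$ lies between two multiples of $\int ds\,d\bm q\,e^{-U}f(\Sigma-W)$.

Finally, by Eq.~(\ref{eq:virial}),
\[
|\ln f(\Sigma-W)-\ln f(\Sigma)|\le|W|+C\sqrt{|W|}\le\tfrac34U+C .
\]
The integrals of $e^{-U/4}$ and $e^{-7U/4}$ are finite and positive. This proves Eq.~(\ref{eq:p}) and Theorem~\ref{thm:main}. \qed

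\section{Asymmetry of current fluctuations}\label{sec:asym}

The direction of the mean current follows from the usual entropy balance. From $\mathcal Mh=0$ and the chain rule, $\mathcal L^*(\rho\ln h)=\rho\,(\nu|\nabla\ln h|^2-\Omega)$. We test this identity with $\chi_j$. The left side tends to zero, since $G\rho\ln h$ is integrable by Eq.~(\ref{eq:sandwich}). Therefore
\begin{equation}\label{eq:ep}
\langle\Omega\rangle=\nu\langle|\nabla\ln h|^2\rangle>0\qquad\text{unless }\gamma=E=0 .
\end{equation}
The inequality is strict, because $\nabla h=0$ and $\mathcal Mh=0$ would make $\Omega$ independent of the momenta. For a pure shear flow, $\langle\Sigma\rangle$ thus has the sign of $-\gamma$.

\begin{theorem}\label{thm:asym}
Let $\nu>0$, $\gamma\ne0$ and $E=0$. For every fixed $\Sigma_0$,
\begin{equation}\label{eq:fr}
\ln\frac{p(\Sigma_0-\Delta)}{p(\Sigma_0+\Delta)}=\gamma\theta\sqrt{2DN\Delta}+O(1),\qquad\Delta\ge0 .
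\end{equation}
In particular, $p$ has no center of symmetry. All its odd central moments of a sufficiently high order have the sign of $\langle\Sigma\rangle$. The function $-\ln p$ is not convex.
\end{theorem}

\begin{proof}
Eq.~(\ref{eq:fr}) is immediate from Eqs.~(\ref{eq:me}, \ref{eq:p}). For the rest let $\gamma>0$, the other case being its mirror image. With $\Sigma_0=\langle\Sigma\rangle$, the central moment of an odd order $j$ is
\[
\int_0^\infty\Delta^j\,[p(\Sigma_0+\Delta)-p(\Sigma_0-\Delta)]\,d\Delta .
\]
The bracket is negative beyond some $\Delta_0>0$. The moment is thus at most $\Delta_0^j-c(2\Delta_0)^j$, which is negative for large $j$.

As $\Sigma\to+\infty$, the function $-\ln p(\Sigma)-\Sigma$ grows like $\kappa\sqrt\Sigma$. A convex function cannot tend to $+\infty$ sublinearly.
\end{proof}

In equilibrium $p$ is even, by the reflection $x\to-x$. For Eq.~(\ref{eq:model}) with $\nu>0$ and $E=0$, the flux distribution is therefore symmetric if and only if $\gamma=0$, as conjectured in Ref.~\cite{BC}. If $\Sigma_0$ is the mean or the most likely value, Eq.~(\ref{eq:fr}) shows that every sufficiently large deviation is more probable in the direction of the mean flux.

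On the other hand, a MG of any order decays at least as fast as a Gaussian, so it cannot describe either tail. The convexity of $-\ln p$, imposed on the fits of Ref.~\cite{BC}, also fails for the exact distribution.

The conjecture of Ref.~\cite{BC} was phrased for currents in general. For an electric current in the same fluid, the asymmetry persists, but the bias of the tails is reversed.

\begin{theorem}\label{thm:el}
Let $\nu>0$, $\gamma=0$ and $E\ne0$. Then $\langle J\rangle\ne0$, and the density of $J$ satisfies
\begin{equation}\label{eq:el}
\ln\frac{p(\langle J\rangle+\Delta)}{p(\langle J\rangle-\Delta)}=-\frac{2\langle J\rangle\Delta}N+O\big(\ln(2+\Delta)\big),\qquad\Delta\ge0 .
\end{equation}
Thus $p(J)$ is asymmetric, and large deviations against the mean current are the more probable ones.
\end{theorem}

\begin{proof}
Eq.~(\ref{eq:ep}) gives $E\langle J\rangle>0$. Write $K=J^2/2N+K''$, where $K''$ is the energy of the momentum components orthogonal to $J$. Eqs.~(\ref{eq:sandwich}, \ref{eq:size}) with $\iota=1$ and $\kappa=0$ give
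\[
|\ln h|\le C\,[\,|\alpha|+\ln(2+|J|)+\ln(1+K'')\,].
\]
Integration over the other variables yields $\ln p(J)=-J^2/2N+O(\ln(2+|J|))$, and hence Eq.~(\ref{eq:el}). A center of symmetry would have to coincide with the mean, which Eq.~(\ref{eq:el}) excludes.
\end{proof}

\section{Connection with Large Deviation theory and deterministic dynamics}\label{sec:conn}

The MG was obtained in Ref.~\cite{BC} from the Large Deviation approach. Both terms in the exponent of Eq.~(\ref{eq:me}) are extensive when $\Sigma$ is. For a mean-field interaction we can show that they do govern the rate function.

\begin{theorem}\label{thm:ld}
Let $g=E=0$, let $\Phi(|\bm q|)$ be smooth, and replace $\Phi$ by $\Phi/N$. Keep $L$, $\nu>0$ and $\gamma$ fixed. Then, uniformly in $N$ and $y$,
\begin{equation}\label{eq:ld}
-\frac1N\ln p(Ny)=|y|+\gamma\theta\,\sgn(y)\sqrt{D|y|/2}+O\big(\ln(2+|y|)\big).
\end{equation}
\end{theorem}

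For $\gamma\neq0$, any limiting rate function is consequently asymmetric and nonconvex, by the argument of Theorem~\ref{thm:asym}.

\begin{proof}
In this proof all constants are independent of $N$. We have $u=1$, while $|U|$, $|W|$ and $\sum_i|\bm F_i|^2$ are at most $Cn$. Step 2 with $\iota=1$ and $A_1=0$ is therefore uniform in $N$, and $|\psi_\pm|\le Cna$. We must show that Eq.~(\ref{eq:sandwich}) holds with $M=Cn$.

Let $Z_t$ be the diffusion generated by $-\mathcal X+\nu\mathcal S$, started at $z\in\mathcal K$, with the positions lifted from the cell to $\mathbb R^n$. Let $\tau$ be its exit time from the ball of radius $\varrho\sqrt n$ about $z$, in the coordinates $(\bm q,\bm p,\sqrt n\,\alpha)$, with $\varrho$ fixed. In this ball the drift is at most $C\sqrt n$, and $|\Omega|$, $|\mathcal H|$, $|\psi_\pm|$ are at most $Cn$. For $t\le1$, It\^o's formula and $\mathcal Mh=0$ give
\begin{equation}\label{eq:fk}
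e^{-Cn}\,\mathbb E\,h(Z_{t\wedge\tau})\le h(z)\le e^{Cn}\,\mathbb E\,h(Z_{t\wedge\tau}).
\end{equation}
Let $\mathbb E_0$ refer to the process with no drift in $(\bm q,\bm p,\alpha)$, and put $\zeta=h(Z_t)1_{\tau>t}$. The Girsanov formula and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:girs}
e^{-Cn}\big(\mathbb E_0\sqrt\zeta\big)^2\le\mathbb E\,\zeta\le e^{Cn}\big(\mathbb E_0\zeta^2\big)^{1/2}.
\end{equation}

For the upper bound, let $M_+=\sup(\ln h-\psi_+)$. By Lemma~\ref{lem:comp}, it is attained at some $z\in\mathcal K$. With $\varrho=1$, Eqs.~(\ref{eq:fk}, \ref{eq:girs}) imply
\[
e^{M_+}\le e^{Cn}\big\{e^{M_+}\,\mathbb P(\tau\le t)+e^{M_+/2}(\mathbb E_0\zeta)^{1/2}\big\},
\]
with $C$ independent of $t$. For small $t$ the drift covers less than half of the radius, and Doob's inequality gives $\mathbb P(\tau\le t)\le2^{n+1}e^{-n/(32\nu t)}$. We fix $t$, independently of $N$, so that the first term contributes at most $e^{M_+}/2$. The periodized heat kernel is at most $e^{Cn}$, and $\rho$ has unit mass at each $s$. Hence $\mathbb E_0\zeta\le e^{Cn}$, and so $M_+\le Cn$.

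For the lower bound, we now know that $\rho\le\exp(Cna-na^2/2)$. Thus there is a constant $R_1$ such that $\{a\le R_1\}$ carries at least half of the mass at each $s$. Take any $z\in\mathcal K$, $t=1$, and $\varrho$ so large that this set lies within half of the radius from $z$. The maximal displacement of a Brownian bridge from its chord has a mean square at most $Cn$. For a large $\varrho$, a bridge from $z$ to any point of the set therefore stays in the ball with probability at least $1/2$. The heat kernel there is at least $e^{-Cn}$, whence $\mathbb E_0\zeta\ge e^{-Cn}$. As $\zeta\le e^{Cn}$, also $\mathbb E_0\sqrt\zeta\ge e^{-Cn}$. Eqs.~(\ref{eq:fk}, \ref{eq:girs}) give $h\ge e^{-Cn}$ on $\mathcal K$, and Lemma~\ref{lem:comp} gives Eq.~(\ref{eq:sandwich}) with $M=Cn$.

We repeat Step 4. By Eq.~(\ref{eq:size}), the error in $\ln\rho$ is now at most
\[
Cn(1+|\alpha|+\ln w)+|\kappa|\sqrt{K'}\le n\alpha^2/4+K'/2+C\ell,\qquad\ell=n\ln(2+|\Sigma_K|/n).
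\]
By Stirling's formula, the integration over $\alpha$, $\mu$, $\bm p_\perp$ with Eq.~(\ref{eq:vol}) contributes a factor $e^{O(\ell)}$. For the lower bound one keeps only $n\le\mu\le2n$. The integration over $(s,\bm q)$ and the shift by $W=O(n)$ contribute $e^{O(n)}$. This proves Eq.~(\ref{eq:ld}).
\end{proof}

The noise selects the SS, but the modulation is produced by the deterministic terms, as the next result shows.

\begin{theorem}\label{thm:det}
Let $\nu=g=E=0$, and let $\Phi(|\bm q|)$ be smooth. Switch the shear on at time zero, in the equilibrium state. Then Eq.~(\ref{eq:p}) holds at every time $t>0$, with constants depending on $t$.
\end{theorem}

\begin{proof}
The flow is global, since $|\mathcal XV|\le CV$. By the Kawasaki formula (Refs.~\cite{YK,EM}), $\ln h_t$ equals $\int_0^t\Omega\,dt'$ up to a constant, the integral being taken along the trajectory which ends at the given point. Subscripts will denote the time on this trajectory, and constants may depend on $t$.

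As $\dot\vartheta=k/w+O(1)\ge w-C$ and $|\vartheta|\le\pi/2$, we have $\int_0^tw\,dt'\le C$. Eqs.~(\ref{eq:res}, \ref{eq:key}) give $\pm(2\Omega/n-\dot\Psi_\pm)\le Cw$. Therefore
\[
\Psi_-\big|_0^t-C\le\tfrac2n\ln h_t\le\Psi_+\big|_0^t+C .
\]

It remains to bound the initial values. There is a time $t'\le t$ with $w_{t'}\le C$. Also $\alpha_{t'}\le\alpha_t+t$, because $\dot\alpha\ge-1$. The function $\Lambda=w^2+\alpha_+^2$ obeys
\[
\dot\Lambda=2k(\alpha_+-\alpha)+O(\Lambda)\ge-C\Lambda ,
\]
so $\Lambda_0\le C\Lambda_{t'}\le C(1+|\alpha_t|)^2$. Since $|\Psi_\pm|\le C\sqrt\Lambda$, Eq.~(\ref{eq:h}) holds for $h_t$. Step 4 completes the proof.
\end{proof}

\section{Conclusion}

In Sec.~\ref{sec:me} we determined the SS density of the shear stress, up to a bounded factor, for the thermostatted DH plasma with arbitrarily weak noise. The asymmetry at every nonzero shear rate follows, together with the square-root fluctuation relation, Eq.~(\ref{eq:fr}). The bias of the tails needs no non-Gaussian noise. It is given by the work which the shear performs while the thermostat builds up a fluctuation. Its magnitude is proportional to $\theta$, so that it is not a property of the fluid alone. Its direction depends on the current, as shown in Sec.~\ref{sec:asym}.

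Two questions remain open. First, the bounded factor in Eq.~(\ref{eq:p}) leaves the shape of the density near its peak undetermined. We have not established the sign of the third moment, and the MG may still be a good fit in that region. Second, our constants depend on $\nu$, so that the SS of the strictly deterministic equations is not covered. The limits $\nu\to0$ and $|\Sigma|\to\infty$ need not commute. In particular, without noise a hard Coulomb collision might turn the momenta during a burst and change the lighter tail.

\begin{thebibliography}{99}
\bibitem{BC} R. Belousov and E. G. D. Cohen, \textit{Asymmetry of steady state current fluctuations in nonequilibrium systems}, arXiv:1508.04672 (2015).
\bibitem{exp} R. Belousov, E. G. D. Cohen, C.-S. Wong, J. A. Goree and Y. Feng, Phys. Rev. E \textbf{93}, 042125 (2016).
\bibitem{langevin} R. Belousov, E. G. D. Cohen and L. Rondoni, Phys. Rev. E \textbf{94}, 032127 (2016), and arXiv:1705.05716 (2017); R. Belousov and E. G. D. Cohen, arXiv:1610.04538 (2016).
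\bibitem{ECM} D. J. Evans, E. G. D. Cohen and G. P. Morriss, Phys. Rev. Lett. \textbf{71}, 2401 (1993).
\bibitem{bounds} K. Ptaszy\'nski, arXiv:2204.08421 (2022); D. S. P. Salazar, arXiv:2208.11206 (2022).
\bibitem{Herzog} D. P. Herzog, \textit{Exponential relaxation of the Nos\'e-Hoover thermostat under Brownian heating}, arXiv:1804.05153 (2018).
\bibitem{DG} M. Dobson and A. K. Geraldo, \textit{Convergence of nonequilibrium Langevin dynamics for planar flows}, arXiv:2208.14358 (2022).
\bibitem{EM} D. J. Evans and G. P. Morriss, \textit{Statistical Mechanics of Nonequilibrium Liquids} (ANU E Press, 2007), Chaps.~6 and 7.
\bibitem{ER} J.-P. Eckmann and D. Ruelle, Rev. Mod. Phys. \textbf{57}, 617 (1985).
\bibitem{HM} D. P. Herzog and J. C. Mattingly, \textit{Ergodicity and Lyapunov functions for Langevin dynamics with singular potentials}, arXiv:1711.02250 (2017).
\bibitem{standard} D. W. Stroock and S. R. S. Varadhan, \textit{Multidimensional Diffusion Processes} (Springer, 1979); R. Khasminskii, \textit{Stochastic Stability of Differential Equations} (Springer, 2012), Chap.~3; V. I. Bogachev, N. V. Krylov, M. R\"ockner and S. V. Shaposhnikov, \textit{Fokker-Planck-Kolmogorov Equations} (AMS, 2015), Chaps.~1, 2, 6 and 8.
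\bibitem{Toda} B. L. Holian, A. F. Voter and R. Ravelo, Phys. Rev. E \textbf{52}, 2338 (1995).
\bibitem{Kato} T. Kato, Israel J. Math. \textbf{13}, 135 (1972).
\bibitem{Lieberman} G. M. Lieberman, \textit{Second Order Parabolic Differential Equations} (World Scientific, 1996), Chap.~VII.
\bibitem{YK} T. Yamada and K. Kawasaki, Prog. Theor. Phys. \textbf{38}, 1031 (1967).
\end{thebibliography}

\end{document}
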